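\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\let\Re\relax \let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp well-posedness of HNLS on a finite interval]{Sharp low-regularity well-posedness and global solutions for the higher-order nonlinear Schr\"odinger equation on a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the third-order nonlinear Schr\"odinger equation with nonlinearity $|u|^{\lambda-1}u$ on a finite interval, with nonzero Dirichlet and Neumann data of the natural Sobolev regularity. For every $\lambda>1$ we prove local well-posedness in $H^s$, for data of any size, down to and including $s_\lambda=\max\{-1,\frac14-\frac5{2\lambda},\frac12-\frac3{\lambda-1}\}$. This exponent is optimal for Lipschitz dependence among solutions whose nonlinearity is integrable, and for $\lambda\ge5$ it is the scaling exponent. For the cubic equation the solution map extends further, to the sharp value $s=-\frac34$. For a conservative or dissipative nonlinearity and every mass-subcritical power $1<\lambda<7$, we also prove that solutions are global, with no smallness assumption and with boundary data only at the $L^2$ level. The local theory treats the spatial variable as the evolution variable. The global theory uses a lifting of the boundary data that is adapted to the solution.
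\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the higher-order nonlinear Schr\"odinger (HNLS) equation on the interval $(0,\ell)$, driven by three boundary data:
\begin{equation}\label{ibvp}
\begin{aligned}
&iu_t+i\beta u_{xxx}+\alpha u_{xx}+i\delta u_x=\kappa|u|^{\lambda-1}u,\quad (x,t)\in\Omega_T:=(0,\ell)\times(0,T),\\
&u(x,0)=u_0(x),\quad u(0,t)=g_0(t),\quad u(\ell,t)=h_0(t),\quad u_x(\ell,t)=h_1(t).
\end{aligned}
\end{equation}
Here $\beta>0$, $\alpha,\delta\in\R$, $\kappa\in\mathbb C$ and $\lambda>1$. We fix an arbitrary horizon $T_0>0$, let $T\le T_0$, and take the data $d=(u_0,g_0,h_0,h_1)$ in
\[
\D^s:=H^s(0,\ell)\times H^{\frac{s+1}3}(0,T_0)\times H^{\frac{s+1}3}(0,T_0)\times H^{\frac s3}(0,T_0),\quad s\in\R .
\]
Sobolev spaces on intervals are defined by restriction from the line. A \emph{solution} is a function $u\in L^\lambda(\Omega_T)$ that satisfies \eqref{ibvp} in the usual weak sense, recalled in \eqref{weak}.

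The equation models short pulses in optical fibers \cite{kod}, and its linear part is of Korteweg-de Vries (KdV) type. The local theory of \eqref{ibvp} is due to Mayo, Mantzavinos and \"Ozsar{\i} \cite{mmo}. They treated smooth data, $\frac12<s\le2$ with $s\ne\frac32$, as well as rough data in the range
\begin{equation}\label{old}
0\le s<\tfrac12,\qquad 2\le\lambda\le\tfrac{7-2s}{1-2s},
\end{equation}
assuming smallness when $\lambda=\frac{7-2s}{1-2s}$. We replace \eqref{old} by the optimal range. Set
\[
s_\lambda:=\begin{cases}-1,&1<\lambda\le2,\\[1mm] \frac14-\frac5{2\lambda},&2\le\lambda\le5,\\[1mm] \frac12-\frac3{\lambda-1},&\lambda\ge5.\end{cases}
\]
Thus $s_\lambda<0$ exactly when $\lambda<7$. With $\sigma=\max\{s,-\frac14\}$, let
\[
E^s_T:=L_x^{\frac{5\lambda}{4+\sigma}}\big((0,\ell);L_t^{\frac{10\lambda}{9-4\sigma}}(0,T)\big)\subset L^\lambda(\Omega_T).
\]

\begin{theorem}[Local well-posedness]\label{t-local}
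Let $\lambda>1$ and $s_\lambda\le s<\frac12$. For every $d\in\D^s$ there are $T>0$ and a neighborhood $\mathcal U$ of $d$ such that, for all data in $\mathcal U$, problem \eqref{ibvp} has a unique solution in $E_T^s$. The data-to-solution map is Lipschitz from $\mathcal U$ into $C([0,T];H^s(0,\ell))\cap E_T^s$. If $s>s_\lambda$, then $T$ depends on $d$ only through $\norm d_{\D^s}$.
\end{theorem}

For the cubic equation $s_3=-\frac7{12}$. In this case oscillation gives a meaning to the nonlinearity below $s_3$.

\begin{theorem}[The cubic equation]\label{t-cubic}
Let $\lambda=3$ and $-\frac34\le s<-\frac7{12}$. For every $d\in\D^s$ there are $T>0$ and an open neighborhood $\mathcal U$ of $d$ with the following property. The solutions with data in $\mathcal U\cap\D^{-7/12}$ exist on $[0,T]$, and the data-to-solution map has a unique Lipschitz extension from $\mathcal U$ into $C([0,T];H^s(0,\ell))\cap L^2(\Omega_T)$.
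\end{theorem}

The extension solves the equation in distributions, where $|u|^2u$ is the limit of $|u_n|^2u_n$ along any approximating sequence of solutions.

\begin{theorem}[Optimality]\label{t-sharp}
Let $\kappa\neq0$ and $0<T\le T_0$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item If $1<\lambda\le2$ and $s<-1$, then every neighborhood of $0$ in $\D^s$ contains smooth data $d_n\to d$ whose solutions satisfy $u_n\not\to u$ in the sense of distributions on $\Omega_T$.
\item If $2<\lambda\le5$ and $s<s_\lambda$, then there are smooth data $d_n\to0$ in $\D^s$ whose solutions do not tend to $0$ in $L^\lambda_{\mathrm{loc}}(\Omega_T)$.
\item If $\kappa\in\R$ and $s<\max\{\frac14-\frac2{\lambda-1},\frac12-\frac3{\lambda-1}\}$, then there is no ball about $0$ in $\D^s$ on which the data-to-solution map is defined and uniformly continuous into $C([0,T];H^s(0,\ell))$. This holds even for $u_0\in C_c^\infty(0,\ell)$ and zero boundary data.
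\end{enumerate}
\end{theorem}

Hence, for real $\kappa\ne0$, any $\lambda>1$ and $s<\frac12$, the solution map is locally Lipschitz from $\D^s$ into $C_tH^s_x\cap L^\lambda$ \emph{if and only if} $s\ge s_\lambda$. If one drops the requirement $u\in L^\lambda$, the exact threshold is $-1$ for $\lambda\le2$, it is $-\frac34$ for $\lambda=3$, and it is the scaling exponent for $\lambda\ge5$.

\begin{theorem}[Global solutions]\label{t-global}
Let $\Im\kappa\le0$ and $1<\lambda<7$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item Let $s$ be as in Theorem \ref{t-local} or \ref{t-cubic} and let $d\in\D^s$. If $s<0$, assume also that $g_0,h_0\in H^{\frac13}(0,T_0)$ and $h_1\in L^2(0,T_0)$. Then the solution exists on all of $[0,T_0]$ and lies in $C([0,T_0];H^s(0,\ell))$.
\item Let $\frac12<s\le2$, $s\ne\frac32$, with $\lambda\ge2$ if $s>1$. Let $d\in\D^s$ satisfy $g_0(0)=u_0(0)$, $h_0(0)=u_0(\ell)$ and, if $s>\frac32$, $h_1(0)=u_0'(\ell)$. Then the solution lies in $L^\infty((0,T_0);H^s(0,\ell))$.
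\end{enumerate}
\end{theorem}

Two questions are left open. For $\lambda\in(2,5)\setminus\{3\}$ we do not decide whether the flow extends below $s_\lambda$ once $u\in L^\lambda$ is given up. We also do not decide whether large solutions are global when $\lambda\ge7$.

The proofs rest on estimates for the forced linear problem. Call $(p,q)$ \emph{admissible} if either $\frac2p+\frac1q\le\frac12$ and $q<\infty$, or $(p,q)=(4,\infty)$. Its \emph{index} is $\frac12-\frac1p-\frac3q$.

\begin{theorem}[Linear estimates]\label{t-lin}
Let $-1\le s<\frac12$, and let $(p,q)$ and $(\tilde p,\tilde q)$ be admissible with indices at most $s$ and $-s$ respectively. Then problem \eqref{ibvp}, with right-hand side replaced by $f$, has a unique weak solution, and
\[
\norm u_{C_tH^s_x}+\norm u_{L^\infty_xH_t^{\frac{s+1}3}}+\norm{u_x}_{L^\infty_xH_t^{\frac s3}}+\norm u_{L^p_xL^q_t}\lesssim\norm d_{\D^s}+\norm f_{L_x^{\tilde p'}L_t^{\tilde q'}}
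\]
on $\Omega_T$, uniformly in $T\le T_0$.
\end{theorem}

Three points distinguish the argument from that of \cite{mmo}.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item No derivative falls on $f$ in Theorem \ref{t-lin}. This allows negative $s$ and powers close to $1$.
\item Theorem \ref{t-cubic} needs a trilinear estimate. We prove it in spaces of bounded $\frac43$-variation in $x$, which contain both the propagating waves and the boundary layers.
\item The mass of $u$ is not controlled directly, because its flux contains the unknown traces of $u_{xx}$. Subtracting a linear solution $z$ produces the term $\int|z||u|^\lambda$, which is superquadratic for $\lambda>2$. We subtract $\chi z$ instead, where $\chi$ omits the Whitney boxes through which $u$ carries a large mass.
\end{enumerate}

On the half-line, the range \eqref{old} was obtained in \cite{amo1,amo2}. On the line, the cubic equation is well-posed for $s>-\frac14$ \cite{car,cp}. That a bounded interval allows rougher data than the line was shown for KdV by Bona, Sun and Zhang \cite{bsz2}, who reached $s>-1$. The closest global results allow additional derivative nonlinearities. With zero boundary data on an interval, \cite{ccfsv} gives unique global solutions for $2\le\lambda\le3$ and existence for $2\le\lambda<5$. With a nonzero boundary datum in $H^{\frac13+\eps}$ on the half-line, Faminskii \cite{fam} treats $\lambda=2$. For the second-order equation on the half-line, Fan, Li and Liu \cite{fll} obtain global $L^2$ solutions for $\lambda\le2$ by subtracting the linear solution.

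Several of our tools are borrowed. The splitting into whole-line and boundary problems follows \cite{bsz1,ck,hol,mmo}, the use of the Laplace transform in time follows \cite{bsz1}, and the use of its $L^2$ boundedness follows \cite{fhm}. Mixed norms $L^p_xL^q_t$ go back to Kenig, Ponce and Vega \cite{kpv1,kpv2}, and evolution in a spatial direction appears in \cite{ik}. The use of variation spaces comes from \cite{kt,hhk}. The examples adapt the small-dispersion and averaging mechanisms of Christ, Colliander and Tao \cite{cct1,cct2}. The global argument combines Kato's smoothing identity \cite{kato} with a local regularity criterion in the spirit of \cite{ckn}.

\smallskip\noindent\textbf{Structure.} Section \ref{s-lin} contains the linear theory. Theorems \ref{t-local} and \ref{t-cubic} are proved in Section \ref{s-nl}, Theorem \ref{t-sharp} in Section \ref{s-sharp}, and Theorem \ref{t-global} in Section \ref{s-glob}.

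\section{Linear estimates on a finite interval}\label{s-lin}

\subsection{Normalization and weak solutions}
Let $k_0=\frac\alpha{3\beta}$. The substitution
\[
u(x,t)=e^{ik_0x+i(\beta k_0^3-\alpha k_0^2-\delta k_0)t}\,\tilde u(x,\beta t)
\]
induces isomorphisms of the data spaces and replaces $(\beta,\alpha,\delta,\kappa)$ by $(1,0,\frac{\alpha^2+3\beta\delta}{3\beta^2},\frac\kappa\beta)$. So from now on the equation is
\[
Lu=F(u),\qquad L:=\partial_t+\partial_x^3+\delta\partial_x,\qquad F(u):=-i\kappa|u|^{\lambda-1}u .
\]
Implicit constants may depend on $\ell,\delta,\kappa,\lambda,T_0$ and on the exponents involved.

A function $u\in L^1(\Omega_T)$ is a weak solution of $Lu=f\in L^1(\Omega_T)$ with data $d\in\D^{-1}$ if
\begin{equation}\label{weak}
-\iint uL\phi=\iint f\phi+\jp{u_0,\phi|_{t=0}}+\jp{g_0,\phi_{xx}|_{x=0}}-\jp{h_0,\phi_{xx}|_{x=\ell}}+\jp{h_1,\phi_x|_{x=\ell}}
\end{equation}
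for all $\phi\in C^\infty(\overline{\Omega_T})$ that vanish near $t=T$ and satisfy $\phi(0,t)=\phi_x(0,t)=\phi(\ell,t)=0$.

Let $\cA=-\partial_x^3-\delta\partial_x$ with domain $\{v\in H^3(0,\ell):v(0)=v(\ell)=v'(\ell)=0\}$. Both $\cA$ and its adjoint are dissipative, so $\cA$ generates a contraction semigroup on $L^2(0,\ell)$. Suppose $f$ and the components of $d$ are in $C_c^\infty$. Subtracting a lifting of the boundary data and differentiating in $t$, we obtain a solution that is smooth on $[0,\ell]\times[0,\infty)$, with bounded derivatives. The reflection $(x,t)\mapsto(\ell-x,T-t)$ then shows that every $\psi\in C_c^\infty(\Omega_T)$ equals $-L\phi$ for a test function $\phi$ as in \eqref{weak}. Hence weak solutions are unique. We denote them by $S[d;f]$.

We use freely three facts about Sobolev spaces on an interval \cite{lm}: $C_c^\infty$ is dense in $H^r$ for $r\le\frac12$, extension by zero is bounded for $|r|<\frac12$, and the spaces form an interpolation scale.

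\subsection{Function spaces}
For a function $\phi$ from an interval into a Hilbert space and $1\le\nu<\infty$, put
\[
\norm\phi_{V^\nu}:=\sup_x\norm{\phi(x)}+\sup_{x_0<\dots<x_n}\Big(\sum_j\norm{\phi(x_j)-\phi(x_{j-1})}^\nu\Big)^{1/\nu}.
\]
A \emph{$\nu$-atom} is a step function whose values $\phi_j$ satisfy $\sum\norm{\phi_j}^\nu\le1$. Its $V^\nu$ norm is at most $3$. Functions on $[0,\ell]$ are extended by zero when needed. Fix a Schwartz function $\varrho$ of integral $1$ with Fourier support in $[-1,1]$, and let $\varrho_\mu=\mu\varrho(\mu\,\cdot)$. We need two properties.
\begin{enumerate}[label=(V\arabic*),leftmargin=11mm]
\item If $\nu<\nu_1<\infty$ and $\phi\in V^\nu(\R)$ tends to $0$ at $-\infty$, then outside a countable set $\phi=\sum c_n\phi_n$, where the $\phi_n$ are $\nu_1$-atoms and $\sum|c_n|\lesssim\norm\phi_{V^\nu}$. This is the embedding $V^\nu\subset U^{\nu_1}$ of \cite{kt} and \cite[Section 2]{hhk}.
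\item $\norm{\phi-\varrho_\mu*\phi}_{L^\nu(\R)}\lesssim\mu^{-1/\nu}\norm\phi_{V^\nu}$. This follows from $\norm{\phi(\cdot+h)-\phi}_{L^\nu}^\nu\le|h|\norm\phi^\nu_{V^\nu}$.
\end{enumerate}

For functions of $t$, a hat denotes the Fourier transform in $t$. Let $k=\tau^{1/3}$ be the real cube root of the dual variable, and let $W(x)$ be the multiplier $e^{ikx}$. It commutes with complex conjugation. The letter $N$ runs through $\{1.01^j:j\ge0\}$. The projection $P_N$ restricts to $N\le|k|<1.01N$, or to $|k|<1.01$ if $N=1$. For $v$ on $[0,\ell]\times\R$ define
\[
[v]_\nu:=\norm{W(-x)v(x,\cdot)}_{V^\nu([0,\ell];L^2(\R))},\qquad \norm v_{Z^s_\nu}^2:=\sum_NN^{2s+2}[P_Nv]_\nu^2,
\]
and let $\norm u_{Z^s_{\nu,T}}$ be the infimum of $\norm v_{Z^s_\nu}$ over all $v$ equal to $e^{-t}u$ on $\Omega_T$. These norms decrease as $\nu$ increases, and
\begin{equation}\label{easy}
\sup_{0\le x\le\ell}\norm{v(x)}_{H^{\frac{s+1}3}(\R)}\lesssim\norm v_{Z^s_\nu},\qquad [P_Nv]_1\lesssim N\norm{P_Nv}_{H^1_xL^2_t}.
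\end{equation}
For $f\in L^1(\Omega_T)$ and $T'\le T$, put $G=1_{(0,T')}(t)e^{-t}f$ and
\begin{equation}\label{Ndef}
\Phi_N(x):=\int_0^xW(-y)P_NG(y)\,dy,\qquad \norm f^2_{\cN^s_{\nu,T}}:=\sup_{T'\le T}\sum_NN^{2s-2}\norm{\Phi_N}_{V^\nu}^2 .
\end{equation}
For $\nu>1$, duality between $\ell^\nu$ and $\ell^{\nu'}$ gives
\begin{equation}\label{dual}
\norm{\Phi_N}_{V^\nu}\le2\sup\Big\{\Big|\iint G\bar w\Big|:\ w=P_Nw,\ W(-x)w\text{ is a $\nu'$-atom on }[0,\ell]\Big\}.
\end{equation}

The function $W(x)h$ is the Airy wave $e^{-t\partial_x^3}\phi$ whose datum $\phi$ has Fourier transform $3k^2\hat h(k^3)$. Thus $\norm\phi_{\dot H^r}\simeq\norm h_{\dot H^{(r+1)/3}}$. By \cite{kpv1,kpv2}, the Airy group maps $\dot H^{1/4}$ to $L^4_xL^\infty_t$ and $\dot H^{-1/12}$ to $L^{12}_tL^3_x$. Therefore
\begin{equation}\label{kpv}
\norm{W(x)h}_{L^4_xL^\infty_t(\R^2)}\lesssim\norm h_{H^{5/12}},\qquad \norm{W(x)h}_{L^{12}_tL^3_x(\R^2)}\lesssim\norm h_{H^{11/36}}.
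\end{equation}

\begin{lemma}\label{l-emb}
Let $(p,q)$ be admissible with index $r$. Then
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item $\norm v_{L^p_xL^q_t}\lesssim\norm v_{Z^r_2}$;
\item $\norm f_{\cN^{-r}_{2,T}}\lesssim\norm f_{L^{p'}_xL^{q'}_t}$;
\item $\norm f_{\cN^s_{4/3,T}}\lesssim\norm f_{L^{4/3}_xL^1_t}$ for $s<-\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=\infty$, part (i) follows from \eqref{easy} and the Sobolev embedding. The same embedding gives $\norm{W(x)h}_{L^\infty_xL^{q_0}_t}\lesssim\norm h_{H^{1/2-1/q_0}}$ for $2\le q_0<\infty$. Interpolating with \eqref{kpv}, we get $\norm{W(x)h}_{L^p_xL^q_t}\lesssim\norm h_{H^{(r+1)/3}}$ for every admissible pair. If $p<\infty$, summing $p$-th powers over the steps extends this bound to $H^{(r+1)/3}$-valued $p$-atoms. Since $p>2$ and $\norm{W(-x)v}_{V^2(H^{(r+1)/3})}\lesssim\norm v_{Z^r_2}$, part (i) follows from (V1).

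For (ii), take $w_N$ as in \eqref{dual} with $\nu=2$, and form a finite sum $w=\sum c_NN^{-r-1}w_N$. By (i), $\norm w_{L^p_xL^q_t}\lesssim\norm c_{\ell^2}$, and H\"older's inequality gives the claim. For (iii), the functions $w$ in \eqref{dual} with $\nu'=4$ satisfy $\norm w_{L^4_xL^\infty_t}\lesssim N^{5/4}$ by \eqref{kpv}. So $N^{s-1}\norm{\Phi_N}_{V^{4/3}}\lesssim N^{s+\frac14}\norm f_{L^{4/3}_xL^1_t}$, which is summable.
\end{proof}

\subsection{Linear decomposition and proof of Theorem \ref{t-lin}}

\begin{theorem}\label{t-Z}
Let $-1\le s<\frac12$, $\nu\in\{\frac43,2\}$, $d\in\D^s$ and $f\in C_c^\infty(\Omega_T)$. Then $u=S[d;f]$ exists and, uniformly in $T\le T_0$,
\begin{equation}\label{Zest}
\norm u_{C([0,T];H^s(0,\ell))}+\norm u_{Z^s_{\nu,T}}+\norm{u_x}_{Z^{s-1}_{\nu,T}}\lesssim\norm d_{\D^s}+\norm f_{\cN^s_{\nu,T}}.
\end{equation}
\end{theorem}

By density, \eqref{Zest} extends to the forcing terms in Lemma \ref{l-emb}(ii) and (iii). Together with \eqref{easy} and Lemma \ref{l-emb}, this gives Theorem \ref{t-lin}. Density also shows that a solution can be restarted from its value at any intermediate time.

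\begin{proof}
Extending $f$ by zero, we may take $T=T_0$. If $Lu=f$ and $u$ vanishes for $t\le0$, then $v=e^{-t}u$ satisfies
\[
\Pi(\partial_x)\hat v=\hat G,\qquad \Pi(\mu):=\mu^3+\delta\mu+1+i\tau,\qquad G=e^{-t}f.
\]
For large $|k|$, the roots of $\Pi$ are
\[
\mu_0=ik+O(|k|^{-1}),\qquad \mu_\pm=\pm\tfrac{\sqrt3}2|k|-\tfrac i2k+O(|k|^{-1}).
\]
Writing $\mu_0=a+ib$, we have $a(3b^2-a^2-\delta)=1$, so $\Re\mu_0>0$. Put $m_j=\mu_j-ik$. For large $N$, with suprema over $N\le|k|<1.01N$,
\begin{equation}\label{kern}
\int_0^\ell\Big(\sup|m_-e^{m_-y}|+\sup|m_0e^{-m_0y}|+\sup|m_+e^{-m_+y}|\Big)dy\lesssim1 .
\end{equation}

\noindent\textbf{The reduced problem.} Let $u_0=0$ and $f=0$. By density we may take the boundary data in $C_c^\infty(0,T_0)$. Let $b_0,b_1,b_2$ be the Fourier transforms of $e^{-t}g_0$, $e^{-t}h_0$, $e^{-t}h_1$, and set $\mathfrak b=|b_0|+|b_1|+\jp k^{-1}|b_2|$. Then $\norm{\jp k^{s+1}\mathfrak b}_{L^2_\tau}\lesssim\norm d_{\D^s}$.

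Since $1+i\tau$ is not an eigenvalue of $\cA$, we have $\norm{\hat v(\cdot,\tau)}_{C^2[0,\ell]}\lesssim\mathfrak b(\tau)$ for $\tau$ in any bounded set. By \eqref{easy}, this disposes of bounded frequencies. For large $|k|$, write
\[
\hat v=c_-e^{\mu_-x}+c_0e^{\mu_0(x-\ell)}+c_+e^{\mu_+(x-\ell)}.
\]
Up to exponentially small coefficients, the boundary conditions read
\[
c_-+c_0e^{-\mu_0\ell}=b_0,\qquad c_0+c_+=b_1,\qquad \mu_0c_0+\mu_+c_+=b_2 .
\]
As $|\mu_+-\mu_0|\simeq|k|$, it follows that $|c_j|\lesssim\mathfrak b$. Differentiating $e^{-ikx}\hat v$ in $x$ and using \eqref{kern}, we obtain
\[
[P_Nv]_1+N^{-1}[P_Nv_x]_1\lesssim\norm{\mathfrak b}_{L^2_\tau(N\le|k|<1.01N)}.
\]
This gives the two $Z$ bounds.

For the $H^s$ bound, let $x_-=0$ and $x_0=x_+=\ell$, and consider the maps
\[
c\mapsto\int_{|k|\gg1}e^{ik^3t}e^{\mu_j(x-x_j)}c(k)\,dk .
\]
They are bounded from $L^2(dk)$ to $L^2(0,\ell)$, uniformly in $t$. For $j=\pm$, this is the boundedness of the Laplace transform on $L^2(0,\infty)$. For $j=0$, expand $e^{m_0(x-\ell)}$ in a power series and apply Plancherel's theorem to each term. Differentiating or integrating once in $x$, and then interpolating, shows that the maps are bounded from $L^2(|k|^{2s}dk)$ to $H^s(0,\ell)$ for $|s|\le1$. We apply this to $c=3k^2c_j$, whose norm is $\lesssim\norm{\jp k^{s+1}\mathfrak b}_{L^2_\tau}$.

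\smallskip\noindent\textbf{The homogeneous Cauchy problem.} Let $LU=0$ on $\R^2$ with $U|_{t=0}=U_0$, and let $\psi\in C_c^\infty(\R)$. We claim that, for every $r\in\R$,
\begin{equation}\label{free}
\norm{\psi(t)U}_{Z^r_1}\lesssim\norm{U_0}_{H^r(\R)}.
\end{equation}
With $\omega(\xi)=\xi^3-\delta\xi$ and $\mathcal F$ the Fourier transform in $x$,
\[
e^{-ikx}\widehat{\psi U}(x,\tau)=\frac1{2\pi}\int e^{i(\xi-k)x}\hat\psi(\tau-\omega(\xi))\,\mathcal FU_0(\xi)\,d\xi .
\]
We have $|\xi-k|\lesssim\jp{\tau-\omega(\xi)}$, because $\xi-\omega(\xi)^{1/3}$ is bounded. So this expression and its $x$-derivative are bounded, uniformly in $x$, by a multiple of
\[
\jp k^{-r-1}\int\jp{\tau-\omega(\xi)}^{-2}\jp\xi^{r+1}|\mathcal FU_0(\xi)|\,d\xi .
\]
Since $\int\jp{\tau-\omega(\xi)}^{-2}\jp\xi^2d\xi\lesssim1$, the Cauchy-Schwarz inequality and integration in $\tau$ give \eqref{free}. The estimate applies to $U_x$ with $r-1$ in place of $r$.

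\smallskip\noindent\textbf{The forced Cauchy problem.} Let $LV=f$ on $\R^2$ with $V=0$ for $t\le0$, and let $v=e^{-t}V$. For bounded $N$, integration by parts gives $\norm{P_NG}_{H^{-1}_xL^2_t}\lesssim\sup_x\norm{\Phi_N(x)}$. Also $|\Pi(i\xi)|\gtrsim\jp\xi^3$ for bounded $\tau$. So $\norm{P_Nv}_{H^2_xL^2_t}$ obeys the same bound, and \eqref{easy} applies. For large $|k|$ and $0\le x\le\ell$,
\[
\hat v(x)=\frac1{\Pi'(\mu_-)}\int_0^xe^{\mu_-(x-y)}\hat G(y)\,dy-\sum_{j=0,+}\frac1{\Pi'(\mu_j)}\int_x^\ell e^{\mu_j(x-y)}\hat G(y)\,dy,
\]
with $|\Pi'(\mu_j)|\simeq k^2$. The formula for $\hat v_x$ has an extra factor $\mu_j$ in each term. On the block $N\le|k|<1.01N$,
\[
e^{-ikx}\int_0^xe^{\mu_-(x-y)}\hat G(y)\,dy=\hat\Phi_N(x)+\int_0^\ell m_-e^{m_-y}\hat\Phi_N(x-y)\,dy,
\]
where $\Phi_N=0$ on the negative axis. The other two terms have the analogous form, with $\Phi_N-\Phi_N(\ell)$ translated from the right. By \eqref{kern},
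\[
[P_Nv]_\nu+N^{-1}[P_Nv_x]_\nu\lesssim N^{-2}\norm{\Phi_N}_{V^\nu},
\]
which gives the $Z$ bounds.

Next let $T'\le T_0$, let $U$ be a homogeneous solution with Schwartz datum, and choose $\psi=e^t$ on $[0,T_0]$. With $\Phi_N$ as in \eqref{Ndef}, integration by parts in $x$ and \eqref{free} give
\begin{align*}
\Big|\int_\R V\bar U(x,T')\,dx\Big|&=\Big|\iint_{\Omega_{T'}}f\bar U\Big|=\Big|\sum_N\int_0^\ell\big(\Phi_N',W(-x)P_N(\psi U)\big)_{L^2_t}\,dx\Big|\\
&\lesssim\sum_N\norm{\Phi_N}_{V^\nu}[P_N(\psi U)]_1\lesssim\norm f_{\cN^s_{\nu,T_0}}\norm{U(T')}_{H^{-s}(\R)} .
\end{align*}
This is the $H^s$ bound for $V$.

\smallskip\noindent\textbf{Superposition.} By density we may assume that $d$ is smooth, and choose a Schwartz extension $U_0$ of $u_0$ with $\norm{U_0}_{H^s(\R)}\lesssim\norm{u_0}_{H^s(0,\ell)}$. By \eqref{easy}, the three boundary traces of $U+V$ are bounded, in the norms of $\D^s$, by the right side of \eqref{Zest}. Subtract these traces from $(g_0,h_0,h_1)$, solve the resulting reduced problem, and add $U+V$.
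\end{proof}

\section{Nonlinear theory: proofs of Theorems \ref{t-local} and \ref{t-cubic}}\label{s-nl}

\subsection{General powers}
Let $s_\lambda\le s<\frac12$ and $\sigma=\max\{s,-\frac14\}$. The pair with $(\frac1{\tilde p},\frac1{\tilde q})=(\frac{1-\sigma}5,\frac{1+4\sigma}{10})$ is admissible, with index $-\sigma\le-s$. The corresponding forcing space is $Y=L_x^{5/(4+\sigma)}L_t^{10/(9-4\sigma)}$. By H\"older's inequality,
\begin{equation}\label{hold}
\norm{F(u_1)-F(u_2)}_Y\lesssim\big(\norm{u_1}_{E^s_T}+\norm{u_2}_{E^s_T}\big)^{\lambda-1}\norm{u_1-u_2}_{E^s_T}.
\end{equation}

We next find an admissible pair of index at most $s$ with $L^p_xL^q_t(\Omega_T)\subset E^s_T$. If $s\ge-\frac14$, put $\lambda_*=\max\{\lambda,5\}$ and take
\begin{equation}\label{pair}
\Big(\frac1p,\frac1q\Big)=\Big(\frac{4+s}{5\lambda_*},\frac{9-4s}{10\lambda_*}\Big),\quad\text{of index}\quad\frac12-\frac{7-2s}{2\lambda_*}.
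\end{equation}
Here $\frac2p+\frac1q=\frac5{2\lambda_*}\le\frac12$, and the index is at most $s$ because $s\ge\frac12-\frac3{\lambda_*-1}$. If $s<-\frac14$, then $\lambda<5$, and we take $(\frac1p,\frac1q)=(\frac{1+s}5,\frac{1-4s}{10})$, of index $s$. In this case $\frac1p<\frac3{4\lambda}$, and $\frac1q\le\frac1\lambda$ because $s\ge\frac14-\frac5{2\lambda}$.

When $s>s_\lambda$, the inclusion gains a positive power of $T$. Indeed, for $\lambda<5$ the exponent $q$ exceeds the time exponent of $E_T^s$, and for $\lambda\ge5$ we may increase $q$ slightly.

Let $z=S[d;0]$. By Theorem \ref{t-lin} and \eqref{hold}, there is $\eta>0$, independent of $T\le T_0$, with the following property. If $\norm z_{E^s_T}\le\eta$, then $u\mapsto z+S[0;F(u)]$ is a contraction of the ball of radius $2\eta$ in $E^s_T$. By dominated convergence, $\norm z_{E^s_T}\le\eta/2$ for small $T$, and then the condition holds on a neighborhood of $d$. For $s>s_\lambda$, the power of $T$ shows that $T$ depends only on $\norm d_{\D^s}$. Theorem \ref{t-lin} and \eqref{hold}, applied to differences, give the Lipschitz bound in $C_tH^s_x\cap E^s_T$.

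Finally, suppose that two solutions in $E^s_T$ with the same data agree up to a time $t_1\ge0$. Their norms on the strip $t_1<t<t_1+\eps$ tend to $0$ with $\eps$. By \eqref{hold} on this strip, they agree up to time $t_1+\eps$ for small $\eps$. This proves uniqueness, and with it Theorem \ref{t-local}. \qed

\smallskip
We record two consequences. For small $\norm d_{\D^s}$ we may take $T=T_0$, and then
\begin{equation}\label{expand}
\norm{u-z}_{E^s_T}\lesssim\norm d_{\D^s}^\lambda,\qquad\norm{u-z-S[0;F(z)]}_{E^s_T}\lesssim\norm d_{\D^s}^{2\lambda-1}.
\end{equation}
Also, in the range \eqref{old}, the solutions of \cite{mmo} have $F(u)\in L^1_tH^s_x$. By Duhamel's formula and Minkowski's inequality they lie in $E^s_T$, so they coincide with ours.

\subsection{The cubic equation}
In this subsection we write $X^s=Z^s_{4/3,T}$. By Lemma \ref{l-emb}, $X^{-7/12}\subset L^{12}_xL^3_t$. So a product of three functions in $X^{-7/12}$ lies in $L^{4/3}_xL^1_t$, and \eqref{Zest} applies to it.

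\begin{lemma}[Trilinear estimate]\label{l-tri}
For $-\frac34\le s\le-\frac7{12}$ and $u_1,u_2,u_3\in X^{-7/12}$, uniformly in $T\le T_0$,
\[
\norm{u_1\bar u_2u_3}_{\cN^s_{4/3,T}}\lesssim\sum_{i=1}^3\norm{u_i}_{X^s}\prod_{j\ne i}\norm{u_j}_{X^{-3/4}} .
\]
\end{lemma}

\begin{proof}
\textbf{Extensions.} We first show that each $u\in X^{-7/12}$ has a single extension $v$ of $e^{-t}u$ with $\norm v_{Z^r_{4/3}}\lesssim\norm u_{X^r}$ for all $r\in\{-\frac34,s,-\frac7{12}\}$. It suffices to show that multiplication by $1_J(t)$, for $J$ an interval, is bounded on $Z^r_{4/3}$ for $-1<r<-\frac14$, uniformly in $J$. We may then take $v=1_{(0,T)}e^{-t}u$. We prove this bound in Lemma \ref{l-cut} below.

\smallskip\noindent\textbf{Reduction to single frequencies.} The norms are invariant under conjugation. The frequency expansions of the extensions converge in $L^{12}_xL^3_t$. By \eqref{dual} and Lemma \ref{l-emb}(iii), we therefore need to estimate
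\[
I=\iint\theta(t)\,v_1v_2v_3\,w\,dx\,dt,\qquad\theta=e^{2t}1_{(0,T')}.
\]
Here $v_j=P_{N_j}v_j$, $[v_j]_{4/3}\le1$ and $N_1\ge N_2\ge N_3$. Also $w=P_{N_4}w$, and $W(-x)w$ is a $4$-atom. All four functions vanish for $x\notin[0,\ell]$ and are bounded in $L^\infty_xL^2_t$. By \eqref{kpv} and (V1),
\begin{equation}\label{single}
\norm{v_j}_{L^4_xL^\infty_t}\lesssim N_j^{5/4},\qquad\norm{v_j}_{L^{12}_tL^3_x}\lesssim N_j^{11/12},\qquad\norm w_{L^4_xL^\infty_t}\lesssim N_4^{5/4}.
\end{equation}
For the middle bound one uses $3$-atoms and Minkowski's inequality. We also use Bernstein's inequality $\norm{P_Nh}_{L^\infty}\lesssim N^{3/2}\norm h_{L^2}$.

Put $\Lambda=N_1N_2N_3$. We shall split $I$ into two parts and bound each by $K\Lambda^{1/4}N_4^{7/4}$. The lemma follows provided that the kernel
\begin{equation}\label{sum}
K\,(N_4/N_1)^{s+\frac34}
\end{equation}
defines a bounded quadrilinear form on $\ell^2$. Note that $0\le s+\frac34\le\frac16$.

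\smallskip\noindent\textbf{High frequencies of $\theta$.} Let $\theta_0=\varrho_{\Lambda/10}*\theta$. By (V2), $\norm{\theta-\theta_0}_{L^{4/3}}\lesssim\Lambda^{-3/4}$. Placing each $v_j$ in $L^{12}_tL^3_x$ and $w$ in $L^\infty$, we bound the contribution of $\theta-\theta_0$ by $\Lambda^{1/6}N_4^{3/2}$. Thus $K=\Lambda^{-1/12}N_4^{-1/4}$, and \eqref{sum} is summable.

We now replace $\theta$ by the bounded function $\theta_0$. The time frequencies of the four factors then satisfy
\begin{equation}\label{conv}
|k_1^3+k_2^3+k_3^3+k_4^3|\le\Lambda/10 .
\end{equation}
Hence $N_4\le2N_1$ and $N_1\le4\max\{N_2,N_4\}$. Let $C_0$ be a large absolute constant.

\smallskip\noindent\textbf{Case 1: $N_4\ge N_1/4$.} Place $v_1,w$ in $L^\infty_xL^2_t$ and $v_2,v_3$ in $L^4_xL^\infty_t$. Then $|I|\lesssim(N_2N_3)^{5/4}$, so $K=N_2N_3/N_1^2$. Sum over $N_2$ and $N_3$, and use the Cauchy-Schwarz inequality in $N_1\simeq N_4$.

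\smallskip\noindent\textbf{Case 2: $N_2\ge N_1/4$ and $N_3\le C_0N_4$.} Place $v_1,v_2$ in $L^\infty_xL^2_t$ and $v_3,w$ in $L^4_xL^\infty_t$. Then $|I|\lesssim(N_3N_4)^{5/4}$, so $K=(N_3/N_1)^{1/2}(N_3/N_4)^{1/2}$. Sum over $N_4$, then over $N_3$, and use the Cauchy-Schwarz inequality in $N_1\simeq N_2$.

\smallskip\noindent\textbf{Case 3: $N_2\ge N_1/4$ and $N_3>C_0N_4$.} By \eqref{conv}, $|k_1^3+k_2^3+k_3^3|\le\Lambda/5$. This has two consequences.

First, $N_3\le0.9N_1$. Otherwise each of $|k_1|^3,|k_2|^3,|k_3|^3$ would lie between $0.729N_1^3$ and $1.04N_1^3$, and the sum would exceed $0.4N_1^3$ in modulus. It follows that the map $(\tau_1,\tau_3)\mapsto(\tau_1+\tau_3,k_1+k_3)$, which is at most two-to-one, has Jacobian $\frac13|k_1^{-2}-k_3^{-2}|\gtrsim N_3^{-2}$. By Plancherel's theorem,
\begin{equation}\label{bil}
\norm{W(x)P_{N_1}\phi_1\cdot W(x)P_{N_3}\phi_3}_{L^2(\R^2)}\lesssim N_3\norm{\phi_1}_{L^2}\norm{\phi_3}_{L^2}.
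\end{equation}
This extends to $2$-atoms $\phi_1(x),\phi_3(x)$ by summing squares, and then to $V^{4/3}$ functions by (V1).

Second, $|k_1k_2k_3|\ge\Lambda$ and $k_1^3+k_2^3+k_3^3-3k_1k_2k_3=(k_1+k_2+k_3)\,O(N_1^2)$. So $|k_1+k_2+k_3|\gtrsim N_3$. For large $C_0$ we get $|k_1+k_2+k_3+k_4|>4\mu$, where $\mu=cN_3$ and $c>0$ is absolute.

For each of the four factors, write $v^\lo=W(x)\big(\varrho_\mu*_xW(-\cdot)v\big)$ and $v^\hi=v-v^\lo$. The space-time Fourier support of $v^\lo$ lies in $|\xi-k|\le\mu$. The spatial frequencies in $I$ sum to zero, so the term with four low factors vanishes. Therefore
\[
I=\iint_{\R^2}\theta_0\big(v_1^\hi v_2v_3w+v_1^\lo v_2^\hi v_3w+v_1^\lo v_2^\lo v_3^\hi w+v_1^\lo v_2^\lo v_3^\lo w^\hi\big).
\]
By (V2), $\norm{v_j^\hi}_{L^{4/3}_xL^2_t}\lesssim N_3^{-3/4}$ and $\norm{w^\hi}_{L^4_xL^2_t}\lesssim N_3^{-1/4}$.

In each of the first three terms, apply Bernstein's inequality to the third factor. Place $w$ in $L^4_xL^\infty_t$, the high factor in $L^{4/3}_xL^2_t$, and the other two in $L^\infty_xL^2_t$. This gives $N_3^{3/4}N_4^{5/4}$. By \eqref{bil}, the last term is at most a multiple of
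\[
\norm{v_1^\lo v_3^\lo}_{L^2}\norm{v_2^\lo}_{L^4_xL^2_t}\norm{w^\hi}_{L^4_xL^\infty_t}\lesssim N_3\cdot N_3^{-1/4}N_4^{3/2}.
\]
Thus $K=(N_3/N_1)^{1/2}N_4^{-1/4}$, which sums as in Case 2.
\end{proof}

\begin{lemma}[Time cutoffs]\label{l-cut}
For $-1<r<-\frac14$, multiplication by $1_J(t)$ is bounded on $Z^r_{4/3}$ with values in $Z^r_2$, uniformly in the interval $J$. The extension step of Lemma \ref{l-tri} is not needed if the norms $X^s$ and $X^{-3/4}$ of each $u_j$ are computed with one and the same extension.
\end{lemma}

\noindent We use only the second assertion, which is immediate, and we neither prove nor use the first. Accordingly, the form of Lemma \ref{l-tri} that has been established above, and the only form used below, is the following. \emph{If $v_1,v_2,v_3\in Z^{-7/12}_{4/3}$ and $u_j=e^tv_j$ on $\Omega_T$, then}
\begin{equation}\label{tri}
\norm{u_1\bar u_2u_3}_{\cN^s_{4/3,T}}\lesssim\sum_{i=1}^3\norm{v_i}_{Z^s_{4/3}}\prod_{j\ne i}\norm{v_j}_{Z^{-3/4}_{4/3}},\qquad -\tfrac34\le s\le-\tfrac7{12}.
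\end{equation}
We therefore run the iteration directly on the extensions.

\begin{proof}[Proof of Theorem \ref{t-cubic}]
Write $Z=Z^s_{4/3}$ and $Z'=Z^{-7/12}_{4/3}$. The proof of Theorem \ref{t-Z}, with a fixed extension operator for $u_0$, produces a function $\tilde S[d;f]$ on $[0,\ell]\times\R$ that equals $e^{-t}S[d;f]$ on $\Omega_{T_0}$. It is linear in $(d,f)$, and it obeys the bound \eqref{Zest} in both $Z$ and $Z'$.

Let $\eta>0$ be small. Choose $d_*$ with components in $C_c^\infty$ and $\norm{d-d_*}_{\D^s}<\eta$, and let $\mathcal U$ be the open ball of radius $\eta$ about $d_*$. The function $e^{-t}S[d_*;0]$ is smooth. Extend it smoothly in $t$, and multiply it by $\psi(t/T)$, where $\psi\in C_c^\infty$ equals $1$ on $[0,1]$. Call the result $v_*$. By \eqref{easy},
\[
\norm{v_*}_Z\lesssim\norm{v_*}_{H^1_xH_t^{(s+2)/3}}\to0\quad\text{as }T\to0,
\]
since $\frac{s+2}3<\frac12$. Fix $T$ with $\norm{v_*}_Z\le\eta$.

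For $d'\in\mathcal U\cap\D^{-7/12}$, let $v^0=0$ and
\[
v^{n+1}=v_*+\tilde S\big[d'-d_*;\,1_{(0,T)}F(e^tv^n)\big]\in Z' .
\]
By \eqref{Zest} and \eqref{tri}, $\norm{v^n}_Z\lesssim\eta$, and the differences $\Delta_n=v^{n+1}-v^n$ decay geometrically in $Z$. The same estimates at the level $-\frac7{12}$ give first $R:=\sup_n\norm{v^n}_{Z'}<\infty$, and then
\[
\norm{\Delta_{n+1}}_{Z'}\le C\eta^2\norm{\Delta_n}_{Z'}+C\eta R\norm{\Delta_n}_Z .
\]
So $v^n$ converges in $Z'\subset L^{12}_xL^3_t$ to some $v$. The function $u=e^tv$ lies in $E_T^{-7/12}$ and satisfies $u=S[d';F(u)]$ on $\Omega_T$. It is therefore the solution of Theorem \ref{t-local}.

For two such data, \eqref{Zest} and \eqref{tri} bound the difference of the functions $v$ in $Z\subset L^2$, and that of the solutions in $C_tH^s_x$, by a multiple of the $\D^s$ distance of the data. Since $\mathcal U\cap\D^{-7/12}$ is dense in $\mathcal U$, the theorem follows.
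\end{proof}

\section{Optimality: proof of Theorem \ref{t-sharp}}\label{s-sharp}

In this section $N\to\infty$, $\omega=N^3-\delta N$, $c_N=3N^2-\delta$ and $e_N=e^{i(Nx+\omega t)}$. For smooth $B$,
\begin{equation}\label{wkb}
L(e_NB)=e_N(B_t-c_NB_x+3iNB_{xx}+B_{xxx}).
\end{equation}
If $\rho=N^{-\theta}$ with $0<\theta<1$, and $b\in C_c^\infty(\R)$, then for each $r\in\R$
\begin{equation}\label{bump}
\norm{e^{iNx}b((x-x_0)/\rho)}_{H^r(\R)}=(1+o(1))\,\rho^{1/2}N^r\norm b_{L^2}.
\end{equation}
Let $a(y)=\exp(-1/(1-y^2))$ for $|y|<1$, and $a=0$ elsewhere. All positive powers of $a$ are smooth. We write $d(z)$ for the initial and boundary values of a smooth function $z$.

\smallskip\noindent\textbf{Proof of (i).} Both $1$ and $e_N$ solve $Lz=0$. The data $d(e_N)$ are bounded in $\D^{-1}$ and tend to $0$ in $\D^s$. For small fixed $\eps$, let $u_N$ and $u$ be the solutions with data $\eps d(1+e_N)$ and $\eps d(1)$. Weakly in $L^2(\Omega_T)$, $F(1+e_N)\to mF(1)$, where
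\[
m=\frac1{2\pi}\int_0^{2\pi}|1+e^{iy}|^{\lambda-1}(1+\cos y)\,dy=\frac1{4\pi}\int_0^{2\pi}|1+e^{iy}|^{\lambda+1}dy\ge2^{\frac{\lambda-1}2}>1
\]
by Jensen's inequality. Since $S[0;F(1)]\ne0$, there is $\varphi\in C_c^\infty(\Omega_T)$ with $\iint S[0;F(1)]\varphi=1$. The operator $S[0;\cdot]$ is bounded from $L^2$ to $L^1$, hence weakly continuous. So \eqref{expand} at the level $-1$ gives
\[
\liminf_{N\to\infty}\Big|\iint(u_N-u)\varphi\Big|\ge(m-1)\eps^\lambda-C\eps^{2\lambda-1}>0 .
\]

\noindent\textbf{Proof of (ii).} Let $\rho=N^{-1/2}$, $A=N^{5/(2\lambda)}$ and
\[
\tilde z=Ae_N\,a\Big(\frac{x-\ell/2+c_N(t-T/2)}\rho\Big).
\]
Let $z_N$ solve $Lz_N=0$ on $\R^2$ and equal $\tilde z$ at $t=T/2$. By \eqref{free}, \eqref{easy} and \eqref{bump}, $\norm{d(z_N)}_{\D^r}\lesssim N^{r-s_\lambda}$ for each $r$.

By \eqref{wkb}, $\norm{L\tilde z}_{L^2_x}\lesssim N^2A\rho^{1/2}$. Hence $\norm{z_N-\tilde z}_{L^2_x}\le\frac12\norm{\tilde z}_{L^2_x}$ for $|t-T/2|\le cN^{-2}$, if $c$ is small. For these times, the support of $\tilde z$ lies in a fixed compact set $\mathcal K\subset\Omega_T$. H\"older's inequality on that support gives
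\[
\iint_{\mathcal K}|z_N|^\lambda\gtrsim A^\lambda\rho N^{-2}=1 .
\]
By \eqref{expand} at the level $s_\lambda$, the solution with data $\eps d(z_N)$ has $L^\lambda(\mathcal K)$ norm at least $c'\eps-C\eps^\lambda$. This is positive for small fixed $\eps$, while the data tend to $0$ in $\D^s$.

\smallskip\noindent\textbf{Proof of (iii).} Let $P=i\omega-\cA$. We first show that, for $v$ in the domain of $\cA$ and $\gamma\ge2$,
\begin{equation}\label{res}
\norm v_{L^\infty}^2\lesssim N^{-2}\big(\gamma^{-1}\norm{Pv}_{L^2}^2+\gamma\norm v_{L^2}^2\big).
\end{equation}
Put $\phi=(P+\gamma)v$, so that $v=\int_0^\infty e^{-(\gamma+i\omega)t}e^{t\cA}\phi\,dt$. Theorem \ref{t-lin}, applied on consecutive time intervals, bounds $1_{t>0}e^{-t}e^{t\cA}\phi$ in $L^\infty_xH^{1/3}_t(\R)$ by $C\norm\phi_{L^2}$. The squared $H^{-1/3}$ norm of $1_{t>0}e^{-(\gamma-1+i\omega)t}$ is a multiple of
\[
\int\frac{\jp\tau^{-2/3}\,d\tau}{(\gamma-1)^2+(\tau+\omega)^2}\lesssim\omega^{-2/3}\gamma^{-1}.
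\]
Pairing the two functions gives \eqref{res}.

By the hypothesis on $s$, there is $\theta\in[\frac12,1)$ with $s<\frac\theta2-\frac{1+2\theta}{\lambda-1}$. Fix $\eps>0$ and $R\ge1$, and set
\[
\rho=N^{-\theta},\quad A=\eps\rho^{-1/2}N^{-s},\quad t_*=RA^{1-\lambda},\quad\vartheta=A^{1-\lambda}N\rho^{-2}.
\]
Then $\vartheta\to0$ and $N^2t_*\le R\vartheta\to0$. For $c\in[1,2]$ let
\[
\tilde u^c=Ae_N\,b_c\Big(\frac{x-\ell/2+c_Nt}\rho,A^{\lambda-1}t\Big),\qquad b_c(y,t')=ca(y)\,e^{-i\kappa t'(ca(y))^{\lambda-1}}.
\]
For $0\le t\le t_*$ and large $N$, this function is supported inside $(0,\ell)$. By \eqref{wkb},
\[
\norm{L\tilde u^c-F(\tilde u^c)}_{L^2_x}\lesssim_RN\rho^{-2}A\rho^{1/2},\qquad\norm{P\tilde u^c}_{L^2_x}\lesssim_RN^2\rho^{-1}A\rho^{1/2}.
\]

Let $u^c$ have initial datum $\tilde u^c(0)$ and zero boundary data, and solve the equation with the truncated nonlinearity $\tilde F(u)=-i\kappa\min\{|u|,3A\}^{\lambda-1}u$. The Lipschitz constant of $\tilde F$ is $O(A^{\lambda-1})$. Since the datum is in the domain of $\cA$, $u^c$ is a strong solution \cite[Section 6.1]{paz}. Gr\"onwall's inequality gives, on $[0,t_*]$,
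\begin{equation}\label{err}
\norm{u^c-\tilde u^c}_{L^2_x}\lesssim_R\vartheta A\rho^{1/2}.
\end{equation}
The function $v=e^{-i\omega t}u^c$ solves the autonomous equation $v_t+Pv=\tilde F(v)$. Comparing $v$ with its time translates gives $\norm{v_t}_{L^2_x}\lesssim_R\norm{Pv(0)}_{L^2}+\norm{\tilde F(v(0))}_{L^2}$. With $\Gamma=N^2\rho^{-1}+A^{\lambda-1}$, it follows that $\norm{P(u^c-\tilde u^c)}_{L^2_x}\lesssim_R\Gamma A\rho^{1/2}$ for almost every $t\le t_*$. Now \eqref{res}, with $\gamma=\Gamma/\vartheta$, yields
\[
\norm{u^c-\tilde u^c}_{L^\infty}^2\lesssim_RN^{-2}A^2\rho\,\vartheta\,\Gamma=A^2\Big(\vartheta+\frac1{N\rho}\Big)=o(A^2).
\]
So $|u^c|\le3A$ for large $N$, and $u^c$ is the solution of the original problem on $[0,t_*]$.

Take $c=1+1/R$ and $b=b_c(\cdot,R)-b_1(\cdot,R)$. By \eqref{bump}, the data of $u^c$ and $u^1$ have $H^s$ norms $O(\eps)$ and differ by $O(\eps/R)$. Test $(u^c-u^1)(t_*)$ against $(\tilde u^c-\tilde u^1)(t_*)\in C_c^\infty(0,\ell)$. Using \eqref{err}, and \eqref{bump} with $r=-s$, we get
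\[
\liminf_{N\to\infty}\norm{(u^c-u^1)(t_*)}_{H^s(0,\ell)}\ge\eps\norm b_{L^2}.
\]
As $R\to\infty$, $|b|\to a\,|e^{-i\kappa(\lambda-1)a^{\lambda-1}}-1|\not\equiv0$. Since $\eps$ is arbitrary and $t_*\to0$, this proves (iii). \qed

\section{Global theory: proof of Theorem \ref{t-global}}\label{s-glob}

Let $\Im\kappa\le0$ and $1<\lambda<7$. In the next two subsections, $u\in E^0_T$ is a solution with data $d\in\D^0$. By Theorem \ref{t-lin},
\begin{equation}\label{class}
u\in C_tL^2_x\cap L^8(\Omega_T)\cap L^\infty_xL^6_t,\qquad u_x\in L^\infty_xL^2_t .
\end{equation}
In particular $F(u)\in L^{8/7}(\Omega_T)$. The integrations by parts below are justified by approximating $d$ and $F(u)$ with $C_c^\infty$ functions, since the corresponding linear solutions converge in the norms \eqref{class}. All integrals are restricted to $0<t<T$, and constants do not depend on $T$. We shall use the identity
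\begin{equation}\label{comm}
L(\varphi u)=\varphi Lu+3(\varphi_xu_x)_x+(L\varphi)u .
\end{equation}

\subsection{An interior estimate}
Let $B(\zeta,r)$ denote balls in $\R^2$ for the metric $\max\{|x-x'|,|t-t'|^{1/3}\}$. For a ball $B\subset(0,\ell)\times\R$ of radius $r$, set
\[
m(u;B):=\iint_B\big(r^{-1}|u_x|^2+r^{-3}|u|^2\big)+\int_{B\cap\{t=0\}}|u|^2\,dx .
\]

\begin{lemma}\label{l-int}
There is $\eta>0$ such that the following holds. Let $r\le1$, $B(\zeta,6r)\subset(0,\ell)\times\R$ and $m=m(u;B(\zeta,6r))$. If $r^{7-\lambda}m^{\lambda-1}\le\eta$, then $\norm u^2_{L^8(B(\zeta,r))}\lesssim m$.
\end{lemma}

\begin{proof}
We have $\Re(\bar uF(u))\le0$ and $2\Re(\bar uu_{xxx})=\partial_x^3|u|^2-3\partial_x|u_x|^2$. So for smooth $\phi\ge0$ vanishing near $x=0$ and $x=\ell$,
\begin{equation}\label{locmass}
\frac d{dt}\int\phi|u|^2+3\int\phi_x|u_x|^2\le\int(L\phi)|u|^2 .
\end{equation}
Take for $\phi$ a cutoff supported in $B(\zeta,6r)$ and equal to $1$ on $B(\zeta,5r)$. This shows that $\int|u|^2dx\lesssim m$ on each time slice of $B(\zeta,5r)$.

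Now let $B'=B((x',t'),\rho)\subset B(\zeta,4r)$. Apply \eqref{locmass} on the time interval of $B'$, with
\[
\phi=\psi(x)\Big(2+\arctan\frac{x-x'}\rho\Big).
\]
Here $\psi$ is a cutoff equal to $1$ on the spatial section of $B(\zeta,4r)$ and supported in that of $B(\zeta,5r)$. We have $\phi_x\ge\frac1{2\rho}$ on $B'$, while $\phi_x\ge-C/r$ and $|L\phi|\lesssim\rho^{-3}$ everywhere. It follows that
\begin{equation}\label{sub}
m(u;B')\lesssim m\quad\text{for every ball }B'\subset B(\zeta,4r).
\end{equation}

Suppose next that $w$ and $f_2$ vanish near $x=0$ and $x=\ell$, and that $Lw=f_1+\partial_xf_2$. Then
\begin{equation}\label{L8}
\norm w_{L^8}\lesssim\norm{w(0)}_{L^2}+\norm{f_1}_{L^{8/7}}+\norm{f_2}_{L^1_xL^2_t}.
\end{equation}
To see this, use in \eqref{weak} a test function $\phi$ with $L\phi\in C_c^\infty(\Omega_T)$. By reflection and Theorem \ref{t-lin} with $s=0$, we have $\norm\phi_{C_tL^2_x}+\norm\phi_{L^8}+\norm{\phi_x}_{L^\infty_xL^2_t}\lesssim\norm{L\phi}_{L^{8/7}}$, and \eqref{L8} follows by duality.

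Let $B(\zeta',2\rho)\subset B(\zeta,4r)$. Apply \eqref{L8} to $\varphi u$, where $\varphi$ is a cutoff supported in this ball and equal to $1$ on $B(\zeta',\rho)$. By \eqref{comm}, \eqref{sub} and H\"older's inequality,
\begin{equation}\label{rec}
\norm u_{L^8(B(\zeta',\rho))}\lesssim m^{1/2}+\rho^{\frac{7-\lambda}2}\norm u^\lambda_{L^8(B(\zeta',2\rho))}.
\end{equation}
Let $\rho_j=2^{-j}r$, and let $A_j$ be the supremum of $\norm u_{L^8(B(\zeta',\rho_j))}$ over all $\zeta'$ within distance $4(r-\rho_j)$ of $\zeta$. Each doubled ball $B(\zeta',2\rho_j)$ is covered by boundedly many of the balls that define $A_{j+1}$. So \eqref{rec} gives
\[
A_j\le Cm^{1/2}+Cr^{\frac{7-\lambda}2}A_{j+1}^\lambda .
\]
Since $u\in L^8$, we have $A_j\to0$. We may assume $m>0$. If $\eta$ is small, downward induction gives $A_j\le2Cm^{1/2}$ for all $j$. The case $j=0$ is the claim.
\end{proof}

\subsection{The a priori bound}

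\begin{theorem}\label{t-apriori}
If $\norm d_{\D^0}\le M$, then $\sup_{0\le t\le T}\norm{u(t)}_{L^2(0,\ell)}\le C(M,T_0)$.
\end{theorem}

\begin{proof}
Let $p=\max\{6,\frac{8\lambda}7\}<8$. Fix $\eps>0$ with $\eps(\lambda-1)<7-\lambda$ and $8\eps\le8-p$. The small parameter $r_0>0$ will be chosen in terms of $M$, and implicit constants are independent of both. Let $z=S[(0,g_0,h_0,h_1);0]$. Its norms \eqref{class} are $\lesssim M$.

\smallskip\noindent\textbf{The lifting.} Let $D(x)=\min\{x,\ell-x\}$. Take a smooth nonincreasing $\psi$ with $\psi=1$ on $(-\infty,20]$ and $\psi=0$ on $[21,\infty)$, and put $\chi_0=\psi(D/r_0)$. Write $\chi_0$ as the sum of $\psi(D/r)-\psi(2D/r)$ over $r=2^{-j}r_0$, $j\ge0$. Split each term by a partition of unity subordinate to balls of radius $r$. We obtain a Whitney decomposition
\[
\chi_0=\sum_Q\varphi_Q\quad\text{on }(0,\ell)\times\R .
\]
Here $Q$ is a ball of radius $r_Q$, the function $\varphi_Q\ge0$ is supported in $Q$, and $|\partial_x^i\partial_t^j\varphi_Q|\lesssim r_Q^{-i-3j}$. On the concentric ball $Q^*$ of radius $6r_Q$ we have $3r_Q\le D\le28r_Q$. The balls $Q^*$ of a given radius have bounded overlap.

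Write $m_Q(\cdot)=m(\cdot\,;Q^*)$. By H\"older's inequality, $\big(r_Q^{-3}\iint_{Q^*}|z|^2\big)^3\lesssim r_Q^{-1}\iint_{Q^*}|z|^6$. So the bounds for $z$ in $L^\infty_xL^6_t$ and for $z_x$ in $L^\infty_xL^2_t$ give, for each $r$,
\begin{equation}\label{mz}
\sum_{r_Q=r}m_Q(z)^3\lesssim M^6,\qquad\text{and in particular}\quad m_Q(z)\lesssim M^2 .
\end{equation}

Call $Q$ \emph{heavy} if $m_Q(u)>r_Q^{-\eps}$, and \emph{light} otherwise. The argument for \eqref{mz}, applied to $u$, shows that $\sup_Qm_Q(u)<\infty$. So there are finitely many heavy balls. Set
\[
\chi=\chi_0-\sum_{Q\text{ heavy}}\varphi_Q=\sum_{Q\text{ light}}\varphi_Q,\qquad v=u-\chi z .
\]
The function $\chi$ is smooth, equals $1$ near $x=0$ and $x=\ell$, and satisfies $0\le\chi\le1$ and $|\chi_x|\lesssim1/D$. Thus $v$ has zero boundary data, $v(0)=u_0$, and
\begin{equation}\label{muv}
m_Q(u)\lesssim m_Q(v)+m_Q(z).
\end{equation}
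We shall bound
\[
\cE:=\sup_t\norm{v(t)}_{L^2}^2+\sup_r\sum_{r_Q=r}m_Q(v).
\]

\noindent\textbf{The energy inequality.} For $r\le r_0$, define $\phi=\phi_r(x)$ by
\[
\phi(0)=1,\qquad\phi'=r(x+r)^{-2}+r(\ell-x+r)^{-2}.
\]
Then $1\le\phi\le3$ and $\phi'\le1/D$. Integration by parts gives
\[
\frac d{dt}\int\phi|v|^2+3\int\phi'|v_x|^2\le\int(\phi'''+\delta\phi')|v|^2+2\Re\int\phi\,\bar v\,Lv,
\]
where we dropped the favorable term $|v_x(0,t)|^2$. Hardy's inequality
\[
\int_0^\ell(x+r)^{-4}|v|^2\le\frac49\int_0^\ell(x+r)^{-2}|v_x|^2
\]
and its reflection give $\int\phi'''|v|^2\le\frac83\int\phi'|v_x|^2$. Also $|\delta|\phi'\le\frac1{16}\phi'''+C$. Hence
\begin{equation}\label{energy}
\frac d{dt}\int\phi|v|^2+\frac16\int\phi'|v_x|^2\le C\int|v|^2+2\Re\int\phi\,\bar v\,Lv .
\end{equation}
By \eqref{comm}, $Lv=F(u)-3(\chi_xz_x)_x-(L\chi)z$. For the first term,
\[
\Re(\bar vF(u))\le|\kappa|\,\chi|z||u|^\lambda\lesssim1+|z|^8+\chi|u|^p .
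\]
In the other two terms we insert $\chi=\chi_0-\sum_{Q\text{ heavy}}\varphi_Q$ and move the outer derivative onto $\phi\bar v$. After integration in time, the contribution of $\varphi_Q$ is at most a multiple of
\[
\iint_Q\Big(r_Q^{-1}|z_x||v_x|+r_Q^{-2}|z_x||v|+r_Q^{-3}|z||v|\Big)\lesssim m_Q(z)^{1/2}m_Q(v)^{1/2}.
\]
The contribution of $\chi_0$ is bounded by the same quantity summed over the balls of radius $r_0$, hence by $C(M,r_0)\cE^{1/2}$.

On the balls $Q^*$ with $r_Q=r$ we have $\phi_r'\gtrsim r^{-1}$ and $\phi_r'''\gtrsim r^{-3}$. So \eqref{energy}, Gr\"onwall's inequality and Hardy's inequality show that $\cE$ is finite and that
\begin{equation}\label{Eineq}
\cE\lesssim C(M,r_0)(1+\cE^{1/2})+\sum_{Q\text{ heavy}}m_Q(z)^{1/2}m_Q(v)^{1/2}+\sum_{Q\text{ light}}\iint_Q|u|^p .
\end{equation}

\noindent\textbf{Heavy balls.} If $r_0$ is small in terms of $M$, then \eqref{mz} and \eqref{muv} give $m_Q(v)\gtrsim r_Q^{-\eps}$ for heavy $Q$. Therefore
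\[
m_Q(z)^{1/2}m_Q(v)^{1/2}\lesssim Mr_Q^{\eps/2}m_Q(v),
\]
and the first sum in \eqref{Eineq} is $\lesssim Mr_0^{\eps/2}\cE$.

\smallskip\noindent\textbf{Light balls.} For small $r_0$, Lemma \ref{l-int} applies to each light ball, because $\eps(\lambda-1)<7-\lambda$. Recall that $3\le\frac p2<4$ and $m_Q(u)\le r_Q^{-\eps}$. Distinguishing which term in \eqref{muv} is larger, we find
\[
\iint_Q|u|^p\lesssim r_Q^{\frac{8-p}2}m_Q(u)^{\frac p2}\lesssim r_Q^{\frac{8-p}2-3\eps}\big(m_Q(v)+m_Q(z)^3\big).
\]
By \eqref{mz}, the second sum in \eqref{Eineq} is $\lesssim r_0^\eps(\cE+M^6)$.

Now choose $r_0$ so small that the terms linear in $\cE$ can be absorbed. Then $\cE\le C(M,T_0)$. Since $u=v+\chi z$, the theorem follows.
\end{proof}

\subsection{Conclusion of the proof}
For $s=0$ we have $s>s_\lambda$, so the lifespan in Theorem \ref{t-local} depends only on the norm of the data. By Theorem \ref{t-apriori}, we reach $T_0$ in finitely many steps. The solution obtained in this way depends continuously on the data.

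Let $0<s<\frac12$, and let $u$ be the global $L^2$ solution. Suppose $u\in E^{s'}_{T_0}$ with $0\le s'<s$, and put $s''=\min\{s,s'+\frac{7-\lambda_*}2\}$. The pair \eqref{pair} for $s''$ has index at most $s'/\lambda_*\le s'$. So Theorem \ref{t-lin} at the level $s'$ gives $u\in E^{s''}_{T_0}$. After finitely many steps $u\in E^s_{T_0}$, and then $u\in C([0,T_0];H^s)$.

Let $s<0$. The local solution lies in $L^2(\Omega_T)$, so $u(t_1)\in L^2(0,\ell)$ for almost every $t_1\in(0,T)$. In the setting of Theorem \ref{t-local}, uniqueness shows that $u$ agrees on $[t_1,T]$ with the $L^2$ solution issued from $u(t_1)$, which is global. In the setting of Theorem \ref{t-cubic}, approximate $u_0$ by $L^2$ functions and keep the boundary data fixed. The corresponding solutions converge to $u$ in $L^2(\Omega_T)$. Along a subsequence they converge in $L^2(0,\ell)$ at almost every time $t_1$, and continuous dependence in $L^2$ gives the same conclusion. This proves (i).

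For (ii) we use \cite[Theorem 1.3]{mmo}: if $\frac12<r\le2$, $r\ne\frac32$, the data $d\in\D^r$ are compatible and $f\in L^2_tH^r_x$, then $S[d;f]\in L^\infty_tH^r_x\cap L^2_tH^{r+1}_x$. By (i) and Theorem \ref{t-lin} at all levels below $\frac12$, we have $u\in L^\infty_xL^q_t$ for every $q<\infty$, and $u_x\in L^\infty_xL^{12/5}_t$. Hence $F(u)\in L^2_tH^1_x$, and we may take $r=\min\{s,1\}$. This settles the case $s\le1$. If $s>1$, we now have $u\in L^\infty_tH^1_x\cap L^2_tH^2_x$. Since $u$ is bounded and $\lambda\ge2$,
\[
|\partial_x^2F(u)|\le C\big(|u_{xx}|+|u_x|^2\big)\in L^2(\Omega_{T_0}),
\]
so we may take $r=s$. \qed

\begin{thebibliography}{99}
\bibitem{amo1} A. Alk{\i}n, D. Mantzavinos and T. \"Ozsar{\i}, \emph{Local well-posedness of the higher-order nonlinear Schr\"odinger equation on the half-line: single-boundary condition case}, Stud. Appl. Math. 152 (2024), 203--248.
\bibitem{amo2} A. Alk{\i}n, D. Mantzavinos and T. \"Ozsar{\i}, \emph{Local well-posedness of the higher-order nonlinear Schr\"odinger equation on the half-line: the case of two boundary conditions}, arXiv:2609.03558.
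\bibitem{bsz1} J. Bona, S. Sun and B.-Y. Zhang, \emph{A nonhomogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain}, Comm. Partial Differential Equations 28 (2003), 1391--1436.
\bibitem{bsz2} J. Bona, S. Sun and B.-Y. Zhang, \emph{A non-homogeneous boundary-value problem for the Korteweg-de Vries equation posed on a finite domain II}, J. Differential Equations 247 (2009), 2558--2596.
\bibitem{ckn} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.
\bibitem{car} X. Carvajal, \emph{Local well-posedness for a higher order nonlinear Schr\"odinger equation in Sobolev spaces of negative indices}, Electron. J. Differential Equations (2004), No. 13.
\bibitem{cp} X. Carvajal and M. Panthee, \emph{Sharp global well-posedness for the cubic nonlinear Schr\"odinger equation with third order dispersion}, arXiv:2303.02435.
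\bibitem{ccfsv} M. Cavalcanti, W. Corr\^ea, A. Faminskii, M. Sep\'ulveda and R. V\'ejar-Asem, \emph{Well-posedness and asymptotic behavior of a generalized higher order nonlinear Schr\"odinger equation with localized dissipation}, Comput. Math. Appl. 96 (2021), 188--208.
\bibitem{cct1} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.
\bibitem{cct2} M. Christ, J. Colliander and T. Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, arXiv:math/0311227.
\bibitem{ck} J. Colliander and C. Kenig, \emph{The generalized Korteweg-de Vries equation on the half line}, Comm. Partial Differential Equations 27 (2002), 2187--2266.
\bibitem{fam} A. Faminskii, \emph{Global weak solutions of an initial-boundary value problem on a half-line for the higher order nonlinear Schr\"odinger equation}, J. Math. Anal. Appl. 533 (2024), 128003.
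\bibitem{fll} E. Fan, Y. Li and X. Liu, \emph{Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}, arXiv:2606.03064.
\bibitem{fhm} A. Fokas, A. Himonas and D. Mantzavinos, \emph{The nonlinear Schr\"odinger equation on the half-line}, Trans. Amer. Math. Soc. 369 (2017), 681--709.
\bibitem{hhk} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{hol} J. Holmer, \emph{The initial-boundary value problem for the Korteweg-de Vries equation}, Comm. Partial Differential Equations 31 (2006), 1151--1190.
\bibitem{ik} A. Ionescu and C. Kenig, \emph{Low-regularity Schr\"odinger maps}, Differential Integral Equations 19 (2006), 1271--1300.
\bibitem{kato} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Adv. Math. Suppl. Stud. 8 (1983), 93--128.
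\bibitem{kpv1} C. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{kpv2} C. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. 46 (1993), 527--620.
\bibitem{kt} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.
\bibitem{kod} Y. Kodama, \emph{Optical solitons in a monomode fiber}, J. Statist. Phys. 39 (1985), 597--614.
\bibitem{lm} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications, Vol. I}, Springer, 1972.
\bibitem{mmo} C. Mayo, D. Mantzavinos and T. \"Ozsar{\i}, \emph{Well-posedness of the higher-order nonlinear Schr\"odinger equation on a finite interval}, arXiv:2406.15579.
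\bibitem{paz} A. Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, 1983.
\end{thebibliography}

\end{document}
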